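\documentclass[12pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{A Short Proof of Terminal-Pairability in Complete Grid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gy\H ori, Mezei, and M\'esz\'aros on
terminal-pairability in complete grid graphs, with a slightly better bound.
The proof includes the case of complete graphs, where the difficulty lies,
and its only outside ingredient is Petersen's 2-factor theorem.
\end{abstract}
\maketitle

\section{Introduction}

The {\it terminal-pairability} problem of Csaba, Faudree, Gy\'arf\'as, Lehel,
and Schelp \cite{CS} asks when prescribed pairs of vertices in a network can
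be connected simultaneously by edge-disjoint paths. A {\it demand graph} for a
simple graph $G$ is a loopless multigraph $D$ on the vertex set of $G$. We say
that $D$ is {\it resolvable} in $G$ if $G$ contains pairwise edge-disjoint
paths, one for each edge of $D$ and joining the ends of that edge. A graph of
even order is {\it path-pairable} if every perfect matching of its vertex set
is resolvable in it.

The {\it complete grid} $K_t^n$ has vertex set $[t]^n$, where
$[t]=\{1,\dots,t\}$, and two vertices are adjacent if they differ in exactly
one coordinate. Kubicka, Kubicki, and Lehel \cite{grid} established
path-pairability in dimension two and raised the question for dimension three.
Gy\H ori, Mezei, and M\'esz\'aros \cite[Theorem 1]{note} answered it in all
dimensions: for even $q\leq\lfloor\frac t6\rfloor-1$, that is, for
$t\geq 6q+6$, every demand graph of maximum degree at most $q$ is resolvable
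in $K_t^n$. This gives path-pairable graphs on $N$ vertices with maximum
degree $O(\log N)$, close to the lower bound of order
$\frac{\log N}{\log\log N}$ due to Faudree, Gy\'arf\'as, and Lehel \cite{pp}.

The argument in \cite{note} is a brief reduction to complete graphs. The main
work is done in the companion paper \cite{tpc}, whose proof is considerably
longer and rests on a coloring claim with casework left to the reader.
Moreover, \cite{note} quotes the result for $K_t$ with the degree bound
$2\lfloor\frac t6\rfloor-2$, while the published version of \cite{tpc} has
$2\lfloor\frac t6\rfloor-4$. Here we prove the following statement, which
contains the theorem of \cite{note}, without using the results of either
paper.

\begin{thm}\label{main}
Let $q\geq 2$ be even, let $t\geq 6q+3$, and let $n\geq 1$. Then every demand
graph $D$ with $\Delta(D)\leq q$ is resolvable in $K_t^n$.
\end{thm}

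The choice $q=2$ gives:

\begin{corollary}\label{cor}
For every even $t\geq 16$ and every $n\geq 1$, the grid $K_t^n$ is
path-pairable.
\end{corollary}

The reduction in Section \ref{sec:grid} is that of \cite{note}; it is akin to
the three-phase permutation routing in product networks of Baumslag and
Annexstein \cite{BA}. From \cite{tpc} we take the plan of Section
\ref{sec:complete}, which is to spend six vertices on routing two 2-factors,
one matching through each vertex, and then to move the other demands off these
vertices. The simplification comes from two changes. First, we choose the six
vertices {\it after} coloring the 2-factors, so no precoloring has to be
extended. Second, we treat all six at once, and when two routes collide we
simply return the contested edge to the demand graph. As a result, the coloring
casework, the independent triples, the repair of the second 2-factor, and the
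exceptional vertex sets of \cite{tpc} all disappear.

We fix some terminology. A {\it layer} of $K_t^n$ is a copy of $K_t^{n-1}$
obtained by fixing the last coordinate, and a {\it column} is a copy of $K_t$
obtained by fixing all the other coordinates. We will often replace a demand
edge $uv$ by the edges of a walk from $u$ to $v$, discarding any loops. If the
new demand graph is resolvable, then so is the old one, since every trail from
$u$ to $v$ contains a path from $u$ to $v$. Replacing $uv$ by $ux$ and $xv$ is
called {\it lifting} $uv$ to $x$; it changes nothing if $x\in\{u,v\}$.

\section{Proof of Theorem \ref{main}}\label{sec:grid}

We cut each demand edge into pieces that lie in layers and columns. The layers
are handled by induction and the columns by the next theorem, which is proved
in Section \ref{sec:complete}.

\begin{thm}\label{complete}
Let $r\geq 1$ and $t\geq 6r+3$ be integers. Then every demand graph $D$ with
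$\Delta(D)\leq 2r$ is resolvable in $K_t$.
\end{thm}

Both proofs use Petersen's theorem in the following form.

\begin{thm}[\cite{Petersen}]\label{Petersen}
The edges of a loopless multigraph of maximum degree at most $2k$ can be
partitioned into $k$ subgraphs of maximum degree at most $2$.
\end{thm}

The usual statement is that a $2k$-regular multigraph splits into $k$
2-factors. To obtain the form above, apply it to two copies of the multigraph
in which each vertex $v$ is joined to its twin by $2k-d(v)$ parallel edges.

We use induction on $n$. The case $n=1$ follows from Theorem \ref{complete}
with $r=q$, so let $n\geq 2$ and write the vertices as $(a,i)$ with
$a\in[t]^{n-1}$ and $i\in[t]$. Let $H$ be the multigraph on $[t]^{n-1}$ with
one edge $ab$ for each demand edge $(a,i)(b,j)$ with $a\neq b$. Since
$\Delta(H)\leq tq$, Theorem \ref{Petersen} splits $H$ into $\frac{tq}{2}$
subgraphs of maximum degree at most $2$. Uniting them $\frac q2$ at a time, we
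obtain a partition of $H$ into subgraphs $H_1,\dots,H_t$ of maximum degree at
most $q$. If the edge of $H$ belonging to $(a,i)(b,j)$ lies in $H_k$, replace
this demand edge by the walk
\[
(a,i),\ (a,k),\ (b,k),\ (b,j).
\]
Demand edges inside a column are left alone. Every demand edge now lies in a
layer or in a column, and
\begin{itemize}
\item[i)] the demands in the $k$th layer form a copy of $H_k$, so their
maximum degree is at most $q$;
\item[ii)] the demands in a column have maximum degree at most $2q$, because a
vertex has at most one of them for each of its original demand edges and at
most one for each of its demand edges in i).
\end{itemize}
Resolve the layers by induction and the columns by Theorem \ref{complete} with
$r=q$. The layers and columns are pairwise edge-disjoint, so $D$ is
resolvable. \qed

\section{Proof of Theorem \ref{complete}}\label{sec:complete}

We first split a graph of maximum degree $2$ into three matchings, each of
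which avoids its own third of the vertices.

\begin{lemma}\label{color}
Let $r\geq 1$ and let $F$ be a loopless multigraph on $t\geq 6r+3$ vertices
with $\Delta(F)\leq 2$. Then there are a partition of $E(F)$ into matchings
$M_1,M_2,M_3$ and pairwise disjoint sets $N_1,N_2,N_3$ of $2r$ vertices each,
such that no edge of $M_i$ meets $N_i$.
\end{lemma}

\begin{proof}
We may add edges to $F$ as long as two distinct vertices have degree less than
$2$. Afterwards $F$ consists of at most one isolated vertex and of disjoint
cycles (possibly of length $2$) of total length $s\geq 6r+2$. List the edges
cycle by cycle, each in cyclic order, and color the whole list
$1,2,3,1,2,3,\dots$. This is a proper coloring except on cycles of length
$1\bmod 3$, which read $a,b,c,\dots,a,b,c,a$; on each of these, swap the last
two colors. The color classes $M_i$ are now matchings with at most
$\frac{s+2}{3}$ edges each. Every vertex on a cycle misses exactly one color,
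and the number of those that miss color $i$ is
\[
s-2|M_i|\geq\frac{s-4}{3}>2r-1.
\]
Let $N_i$ consist of $2r$ of them.
\end{proof}

We prove Theorem \ref{complete} by induction on $r$. By Theorem
\ref{Petersen}, split $D$ into subgraphs $F_1,\dots,F_r$ of maximum degree at
most $2$. Apply Lemma \ref{color} to $F_1$ to get $M_i,N_i$ for $i=1,2,3$,
and choose a triple of {\it hubs}
\[
x_1\in N_2,\qquad x_2\in N_3,\qquad x_3\in N_1.
\]
If $r\geq 2$, apply the lemma also to $F_2$ to get $M_i,N_i$ for $i=4,5,6$,
and choose a second triple of hubs
\[
x_4\in N_5,\qquad x_5\in N_6,\qquad x_6\in N_4,
\]
disjoint from the first; this is possible as $|N_i|=2r>3$. Let $X$ be the set
of hubs.

Lift every edge of $M_i$ to $x_i$. This turns the matching $M_i$ into a simple
star with center $x_i$ and no leaf in $N_i$. The stars at $x_i$ and $x_j$ can
have only the pair $x_ix_j$ in common, and if they do, we say that $x_i$ and
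$x_j$ {\it collide}. Thus
\begin{equation}\label{collide}
\text{a hub in $N_i$ does not collide with $x_i$.}
\end{equation}
By the choice of the hubs, it follows that there is no collision within a
triple. In particular, for $r=1$ the lifted demand graph is simple, and we are
done.

Let $r\geq 2$. Route each edge of the six stars along the corresponding edge
of $K_t$, except that in each collision one of the two copies of $x_ix_j$ is
postponed. The remaining demand graph $R$ consists of $F_3,\dots,F_r$ and the
postponed edges. Suppose that $x_i$ collides with $c_i$ hubs. The set $N_i$
contains exactly one hub from the triple of $x_i$, and by \eqref{collide} it
contains at most $3-c_i$ hubs from the other triple. Hence
\[
d_R(x_i)\leq 2r-4+c_i\leq |N_i\setminus X|.
\]
So we can assign the edges of $R$ at $x_i$ to distinct vertices
$y\in N_i\setminus X$. The edges $x_iy$ of $K_t$ are still unused, since the
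star at $x_i$ has no leaf in $N_i$. Use them to move the end of each of these
demand edges from $x_i$ to its assigned vertex $y$. (A demand edge between two
hubs has both of its ends moved, and loops are discarded.)

What is left is a demand graph on the $t-6\geq 6(r-1)+3$ vertices outside $X$.
Such a vertex has degree at most $2r-4$ in $R$. It lies in at most one of
$N_1,N_2,N_3$ and in at most one of $N_4,N_5,N_6$, so it has received at most
two ends, and its degree is now at most $2(r-1)$. Every edge of $K_t$ used so
far meets $X$. The induction hypothesis, applied in $K_t-X$, therefore resolves
the remaining demands. \qed

\section{Conclusions and additional remarks}

Theorem \ref{complete} gives the degree bound $2\lfloor\frac{t-3}{6}\rfloor$
for $K_t$, which covers both the bound proved in \cite{tpc} and the one quoted
in \cite{note}. Corollary \ref{cor} lowers the side length needed in
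\cite{note} from $18$ to $16$; the path-pairable graph $K_{16}^n$ has $N=16^n$
vertices and degree $15n=3.75\log_2N$. The induction in Section \ref{sec:grid}
does not need the sides to be equal, so Theorem \ref{main} also holds for
$K_{t_1}\square\cdots\square K_{t_n}$ whenever every $t_i$ is at least $6q+3$.

The leading constant $\frac13$ in Theorem \ref{complete} is the same as in
\cite{tpc}, and any improvement of it would carry over to grids. Gir\~ao and
M\'esz\'aros \cite{GM} showed that it cannot be raised above $\frac{13}{27}$.

\end{document}
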